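\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rem}{\mathrm{Rem}}
\newcommand{\fhat}{\widehat{f}}
\newcommand{\Sn}[1]{\|#1\|_{\mathrm{S}}}
\newcommand{\sumd}{\sum_{\neq}}

\title{A Short Proof of the Risk Bounds and Asymptotic Normality\\
of the High-Order Statistical Functional Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $x_j=\theta+\eps_j$, $1\le j\le n$, are independent noisy
measurements of a point $\theta$ in a separable Hilbert space. Zhou, Li and Zhang
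estimated a smooth functional $f(\theta)$ by a $U$-statistic version of Taylor's
formula, and proved risk bounds and a central limit theorem under weak moment
conditions. We give a short proof of these theorems. The expansion is exact on
polynomials, so its remainder is the estimator itself, applied to a function that
vanishes to high order at $\theta$. That quantity is controlled by one inequality
for multilinear forms summed over distinct indices, which follows from a two-term
recursion and the Cauchy--Schwarz inequality. No integral remainder, enumeration of
partitions or Hilbert--Schmidt norm is needed. Bounded and diverging orders of
expansion are handled by the same argument, and the central limit theorem extends
to every order up to $n$ under smoothness in the spectral norm alone.
\end{abstract}

\section{Introduction}

The data in this paper follow the model
\begin{equation}\label{model}
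x_j=\theta+\eps_j,\qquad j=1,\dots,n,
\end{equation}
in a real separable Hilbert space $\cH$, and the target is the value $f(\theta)$ of
a known smooth function $f:\cH\to\R$. Once the effective rank of the noise exceeds
$n^{1/2}$, the bias of $f(\bar x)$, with $\bar x$ the sample mean, can outweigh its
standard deviation. Zhou, Li and Zhang \cite{ZLZ} corrected this bias with an
estimator that they named the High-Order Degenerate Statistical Expansion (HODSE).
Their main results are a bias bound, a risk bound and a central limit theorem
\cite[Theorems 3.1, 3.2 and 4.1]{ZLZ}. Our purpose is to prove all three, in full,
by a simpler route.

\subsection{Related works}

For Gaussian noise, Koltchinskii and Zhilova \cite{KZ} obtained optimal rates by
iterated bootstrap. HODSE needs no distributional model. Its error is a sum of
degenerate $U$-statistics and a remainder, and the difficulty lies in the
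remainder, where derivatives at the random point $\bar x$ act on tensors built from
the same sample. In \cite{ZLZ} the remainder is written through Riemann--Liouville
integrals and bounded in two ways. The first bound breaks each tensor into rank-one
pieces indexed by integer partitions and counts their multiplicities. It is used
when the order of the expansion is bounded. The second is used for diverging order
and calls for smoothness in the Hilbert--Schmidt norm.

Later papers avoid this dependence by splitting the sample. Koltchinskii and Li
\cite{KL} estimate the terms of a Taylor expansion from independent blocks. Chang
and Kuchibhotla \cite{CK} extend the identity of \cite{ZLZ} to Banach spaces and to
an arbitrary centre, and choose the centre from an independent half of the data,
which makes the remainder conditionally degenerate. They also allow a growing order
for infinitely differentiable $f$. The theorems in \cite{KL,CK} concern estimators
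other than the full-sample HODSE studied here.

Our key inequality has a scalar ancestor. For the elementary symmetric polynomials
$e_k$ of real numbers $a_1,\dots,a_n$, Gopalan and Yehudayoff \cite{GY} proved that
\[
|e_k|\le \big\{6e\,(e_1^2+|e_2|)^{1/2}/\sqrt k\,\big\}^k .
\]
Their proof uses Lagrange multipliers to pass from degree $k$ to degrees $k-1$ and
$k-2$, deleting one coordinate in the latter. Sharper scalar bounds are due to Tao
\cite{Tao} and to Han and Niles-Weed \cite{HNW}, who also treat centred matrices.
The scalar bounds correspond to multilinear forms of rank one, whereas the
derivatives of $f$ are arbitrary symmetric forms.

\subsection{Our contribution}

The proof has two steps.
\begin{enumerate}
\item On a polynomial, HODSE is the classical unbiased $U$-statistic
\cite{Halmos,Hoeffding}. We may therefore subtract from $f$ its Taylor polynomial
at $\theta$, a familiar device in approximation theory \cite{BH}. After this the
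remainder involves only the residuals $x_j-\bar x$, which sum to zero.
\item Lemma \ref{lem} bounds any symmetric multilinear form, summed over distinct
indices, in terms of its spectral norm. Its proof begins as in \cite{ZLZ}, by
summing out one index, and its induction has the same shape as that of \cite{GY}.
The new point is an induction hypothesis that survives the deletion of a vector, so
that the recursion never has to be expanded.
\end{enumerate}
The outcome is a single deterministic remainder bound. Its constant never exceeds
the one in \cite{ZLZ}, and it tends to zero faster than geometrically in the order
of the expansion. This decay is what makes a second argument for diverging order
unnecessary. The only non-elementary results we quote are Rosenthal's inequality
and Lindeberg's theorem, both of which are also used in \cite{ZLZ}.

Section 2 states the deterministic results, Section 3 the risk bounds and Section 4
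the central limit theorem. All proofs are in Section 5. We do not revisit the
application to nonsmooth additive functionals in \cite[Section 5]{ZLZ}.

\subsection{Preliminaries and Notations}

The spectral norm of a $k$-linear form $T$ is
$\Sn{T}=\sup\{|T[v_1,\dots,v_k]|:\|v_i\|\le1\}$. A $0$-linear form is a number, and
$0^0=1$. Fixing some arguments of $T$ gives a form of lower order, written for
instance as $T[v,\cdot\,]$. A polynomial of degree at most $m$ is a sum of functions
$y\mapsto T[y,\dots,y]$ with $T$ bounded, symmetric and of order at most $m$. The
symbol $\sumd$ denotes summation over ordered tuples of pairwise distinct indices
in $\{1,\dots,n\}$. We put $(n)_k=n!/(n-k)!$ and $C_{k,n}=n^k/(n)_k$.

Throughout, $s>2$ and $m=\lceil s\rceil-1\le n$. The function $f$ has $m$ Fr\'echet
derivatives on $\cH$, and
\begin{equation}\label{L}
L=\sup_{h\ne0}\frac{\Sn{f^{(m)}(\theta+h)-f^{(m)}(\theta)}}{\|h\|^{s-m}}<\infty .
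\end{equation}
In the notation of \cite{ZLZ}, $L=\|f\|_{(s),\theta}$, which is at most the global
H\"older norm $\|f\|_{(s)}$. The size of the noise is measured by
\[
B=\|\bar\eps\|,\quad\text{where }\bar\eps=\bar x-\theta,
\qquad\text{and}\qquad
W=\frac1n\Big(\sum_{j=1}^n\|\eps_j\|^2\Big)^{1/2}.
\]

\section{High-order degenerate statistical expansion}

Nothing in this section is random. For a $k$-linear form $T$ and a centre
$y\in\cH$, define
\[
U_k(T;y)=\frac1{(n)_k}\sumd T[x_{j_1}-y,\dots,x_{j_k}-y],
\qquad
\Phi_yf=\sum_{k=0}^m\frac{U_k(f^{(k)}(y);y)}{k!},
\]
with $U_0(T;y)=T$. The map $f\mapsto\Phi_yf$ is linear, and HODSE is the estimator
$\fhat=\Phi_{\bar x}f$. With $S_k=U_k(f^{(k)}(\theta);\theta)$ and
$\Rem_m=\Phi_\theta f-\Phi_{\bar x}f$, we have
\begin{equation}\label{expansion}
\fhat=f(\theta)+\sum_{k=1}^m\frac{S_k}{k!}-\Rem_m .
\end{equation}
These are the $S_k$ and $\Rem_m$ of \cite{ZLZ}.

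\begin{proposition}\label{prop-exact}
If $P$ is a polynomial of degree at most $m$, then $\Phi_yP$ does not depend on $y$.
Consequently, if $g_z$ is $f$ minus its Taylor polynomial of degree $m$ at $z$, then
\begin{equation}\label{shift}
\Phi_yf-\Phi_zf=\Phi_yg_z\qquad\text{for all }y,z\in\cH .
\end{equation}
In particular, $\Rem_m=-\Phi_{\bar x}g_\theta$.
\end{proposition}

The opposite choice $(y,z)=(\theta,\bar x)$ gives $\Rem_m=\Phi_\theta g_{\bar x}$.
This is the formula of \cite[Proposition 2.1]{ZLZ}. Indeed, with
$\Delta(t)=f^{(m)}(\bar x-t\bar\eps)-f^{(m)}(\bar x)$, we have
$g_{\bar x}^{(m)}(\theta)=\Delta(1)$, and Taylor's formula gives
\[
g_{\bar x}^{(k)}(\theta)=(-1)^{m-k}\int_0^1\frac{(1-t)^{m-k-1}}{(m-k-1)!}\,
\Delta(t)[\underbrace{\bar\eps,\dots,\bar\eps}_{m-k},\cdot\,]\,dt,\qquad k<m .
\]
We shall not need this representation. To bound $\Phi_{\bar x}g_\theta$ we use the
following inequality, which is valid in any normed space.

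\begin{lemma}\label{lem}
Let $T$ be a bounded symmetric $k$-linear form. For any vectors $v_1,\dots,v_n$, put
$b=\|\sum_jv_j\|$ and $w=(\sum_j\|v_j\|^2)^{1/2}$. Then
\[
\Big|\sumd T[v_{j_1},\dots,v_{j_k}]\Big|\le\Sn{T}\,\big(b+\sqrt k\,w\big)^k .
\]
\end{lemma}

The alternating-sign example of \cite{GY} shows that $\sqrt k$ is the right order.
Combining the two statements gives the bound from which the three theorems follow.

\begin{proposition}\label{prop-rem}
For any $x_1,\dots,x_n\in\cH$,
\begin{equation}\label{rem}
|\Rem_m|\le L\sum_{k=0}^mc_k\,B^{s-k}W^k,
\qquad c_k=\frac{C_{k,n}\,k^{k/2}}{k!\,(m-k)!}.
\end{equation}
Here $C_{k,n}\le e^{(k-1)k/n}\le e^k$, and the sum $K_{m,n}=\sum_{k=0}^mc_k$
satisfies
\begin{equation}\label{K}
K_{m,n}\le C^*_{m,n}:=\sum_{k=0}^m\frac{C_{k,n}}{(m-k)!}
\qquad\text{and}\qquad
K_{m,n}\le\frac{7^m}{\sqrt{m!}} .
\end{equation}
\end{proposition}

\section{Risk bounds}

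From now on, unless we say otherwise, the $\eps_j$ are independent, with mean zero
and finite second moments. They need not have a common law. Let
$\Sigma=n^{-1}\sum_j\E[\eps_j\otimes\eps_j]\neq0$, let $\sigma^2$ be its operator
norm, and let $r=\operatorname{trace}(\Sigma)/\sigma^2\ge1$ be its effective rank.
For $p\ge1$, put
\[
\rho=\Big(\frac{\sigma^2r}{n}\Big)^{1/2},\qquad
\delta=\max\Big\{\frac{\sigma^2\sqrt r}{n},\,\rho^s\Big\},\qquad
\mu_p=\Big(\sum_{j=1}^n\frac{\E\|\eps_j\|^{ps}}{n^{ps}}\Big)^{1/p}.
\]
Note that $\E B^2=\E W^2=\rho^2$.

\begin{theorem}\label{th-bias}
Let $p\ge1$. For arbitrary random $\eps_j$, not necessarily independent or centred,
\begin{equation}\label{bias1}
\|\Rem_m\|_{L_p}\le K_{m,n}\,L\,\max\big\{\|B\|_{L_{ps}}^s,\|W\|_{L_{ps}}^s\big\}.
\end{equation}
For independent centred $\eps_j$, there is a constant $A_{p,s}$, depending only on
$p$ and $s$, such that
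\begin{equation}\label{bias2}
|\E\fhat-f(\theta)|\le\|\Rem_m\|_{L_p}\le A_{p,s}\,L\,(\rho^s+\mu_p).
\end{equation}
\end{theorem}

Since $K_{m,n}\le C^*_{m,n}$ and $L\le\|f\|_{(s)}$, this contains
\cite[Theorem 3.1]{ZLZ}, including its explicit constant $C^*_{m,n}$.

Next, let $\eta_1,\dots,\eta_m$ be independent, each distributed according to the
average of the laws of $\eps_1,\dots,\eps_n$, and set
\[
V_k=\E\big(f^{(k)}(\theta)[\eta_1,\dots,\eta_k]\big)^2 .
\]
As $\E[\eta_i\otimes\eta_i]=\Sigma$, this is the contraction
$\langle f^{(k)}(\theta),f^{(k)}(\theta)\times_1\Sigma\cdots\times_k\Sigma\rangle_k$
that defines $V_k$ in \cite{ZLZ}. The following is \cite[Theorem 3.2]{ZLZ}, with
$L$ in place of $\|f\|_{(s)}$.

\begin{theorem}\label{th-risk}
There is a constant $A_s$, depending only on $s$, such that for $1\le p\le2$,
\begin{equation}\label{risk1}
\|\fhat-f(\theta)\|_{L_p}\le
\Big(\sum_{k=1}^m\frac{C_{k,n}^2V_k}{n^kk!}\Big)^{1/2}+A_sL(\rho^s+\mu_p).
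\end{equation}
If $L\le C_0$ and $\Sn{f^{(k)}(\theta)}\le C_0$ for $2\le k\le m$, then
\begin{equation}\label{risk2}
\|\fhat-f(\theta)\|_{L_p}\le(V_1/n)^{1/2}+A_sC_0(\delta+\mu_p).
\end{equation}
\end{theorem}

\section{Asymptotic normality}

Only second moments are assumed in this section. Everything except the number $d$
below may vary with $n$, including $\cH$, $f$, $\theta$, $s$, $C_0$ and the laws of
the noise.

\begin{theorem}\label{th-clt}
Fix $d>0$, and suppose that
\begin{equation}\label{smooth}
\Sn{f^{(k)}(\theta)}\le C_0d^{k/2}\quad(2\le k\le m),\qquad L\le C_0d^{m/2}.
\end{equation}
Then, for every $M\ge1$,
\begin{equation}\label{tail}
\PP\big\{|\fhat-f(\theta)-S_1|>2Me^{25dM^2}C_0\delta\big\}\le3/M^2 .
\end{equation}
If, in addition, $C_0\delta=o\big((V_1/n)^{1/2}\big)$ and the array
$\{f^{(1)}(\theta)[\eps_j]:j\le n\}$ satisfies Lindeberg's condition, then
\[
(n/V_1)^{1/2}\big(\fhat-f(\theta)\big)\Rightarrow\mathcal N(0,1).
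\]
\end{theorem}

Theorem 4.1 of \cite{ZLZ} has two parts, and both are special cases. Its first part
is the case $d=1$ with $s=O(1)$. Its second part assumes $s^2\le n$ and imposes
$L\le C_0d^{m/2}$ with the larger Hilbert--Schmidt norm in \eqref{L}. Theorem
\ref{th-clt} uses only the spectral norm, and asks of the order only that $m\le n$,
which is needed to define $\fhat$.

\section{Proofs}

\begin{proof}[Proof of Proposition \ref{prop-exact}]
By linearity we may take $P(y)=T[y,\dots,y]$, with $T$ symmetric of order
$\ell\le m$. Then $P^{(k)}(y)/k!=\binom\ell kT[y,\dots,y,\cdot\,]$ for $k\le\ell$,
with $y$ repeated $\ell-k$ times, and the higher derivatives vanish. Substitute
$x_j=y+(x_j-y)$ in $U_\ell(T;0)$ and expand by multilinearity. Any $k$ given entries
of a uniformly chosen $\ell$-tuple of distinct indices form a uniformly chosen
$k$-tuple of distinct indices. Hence
\[
U_\ell(T;0)=\sum_{k=0}^\ell\binom\ell kU_k\big(T[y,\dots,y,\cdot\,];y\big)=\Phi_yP,
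\]
and the left side does not involve $y$. Applying this to $P=f-g_z$ gives
$\Phi_yf-\Phi_zf=\Phi_yg_z-\Phi_zg_z$. The last term is zero because $g_z$ and its
first $m$ derivatives vanish at $z$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem}]
We use induction on $k$, for all forms and all finite families of vectors at once.
The cases $k=0,1$ are immediate. Let $k\ge2$, assume $\Sn T\le1$, and put
$v=\sum_jv_j$ and $R=b+\sqrt k\,w$. For distinct $j_1,\dots,j_{k-1}$, the vectors
with the remaining indices add up to $v-v_{j_1}-\dots-v_{j_{k-1}}$. By the symmetry
of $T$, therefore,
\[
\sumd T[v_{j_1},\dots,v_{j_k}]
=\sumd T[v,v_{j_1},\dots,v_{j_{k-1}}]
-(k-1)\sum_{j=1}^n\ \sum_{\neq}^{(j)}T[v_j,v_j,v_{j_1},\dots,v_{j_{k-2}}],
\]
where the superscript $(j)$ means that the index $j$ is excluded. By induction, the
first sum on the right is at most $bR^{k-1}$ in absolute value. The family with
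$v_j$ deleted has parameters $b_j\le b+\|v_j\|$ and $w_j^2=w^2-\|v_j\|^2$, so the
Cauchy--Schwarz inequality gives
\[
b_j+\sqrt{k-2}\,w_j\le b+\|v_j\|+\sqrt{k-2}\,w_j\le b+\sqrt{k-1}\,w\le R .
\]
By induction again, the $j$-th inner sum is at most $\|v_j\|^2R^{k-2}$ in absolute
value. Since $(k-1)w^2\le\sqrt k\,wR$, the total is at most
\[
bR^{k-1}+(k-1)w^2R^{k-2}\le(b+\sqrt k\,w)R^{k-1}=R^k .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-rem}]
Write $g=g_\theta$. We have $g^{(k)}(\theta)=0$ for $k\le m$, and
$\Sn{g^{(m)}(\theta+h)}\le L\|h\|^{s-m}$ by \eqref{L}. Integrating $m-k$ times along
the segment from $\theta$ to $\bar x$ yields
\[
\Sn{g^{(k)}(\bar x)}\le LB^{s-k}/(m-k)!,\qquad0\le k\le m .
\]
The vectors $v_j=x_j-\bar x$ have $b=0$ and $w^2=n^2W^2-nB^2\le n^2W^2$. Lemma
\ref{lem} thus gives
\[
|U_k(g^{(k)}(\bar x);\bar x)|\le\Sn{g^{(k)}(\bar x)}\,C_{k,n}\,k^{k/2}W^k .
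\]
As $\Rem_m=-\Phi_{\bar x}g$, dividing by $k!$ and summing over $k$ proves
\eqref{rem}.

It remains to bound the constants. For $1\le k\le n$ we have
$k^k/k!=\prod_{i=1}^{k-1}(1+1/i)^i\le e^{k-1}$. Bernoulli's inequality
$1-i/n\ge(1-i/k)^{k/n}$, for $0\le i<k$, then gives
$C_{k,n}\le(k^k/k!)^{k/n}\le e^{(k-1)k/n}$. The first bound in \eqref{K} holds
because $(k!)^2=\prod_{i=1}^ki(k+1-i)\ge k^k$. For the second, use
$C_{k,n}k^{k/2}\le(e\sqrt m)^k$, the binomial theorem and $m^m\le e^mm!$:
\[
K_{m,n}\le\frac{(1+e\sqrt m)^m}{m!}\le\frac{(4\sqrt m)^m}{m!}
\le\frac{(4\sqrt e)^m}{\sqrt{m!}}\le\frac{7^m}{\sqrt{m!}} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-bias}]
H\"older's inequality gives
$\|B^{s-k}W^k\|_{L_p}\le\|B\|_{L_{ps}}^{s-k}\|W\|_{L_{ps}}^k$, so \eqref{bias1}
follows from \eqref{rem}. For independent centred noise, $\E S_k=0$, and
\eqref{expansion} gives the first inequality in \eqref{bias2}.

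For the second we use Rosenthal's inequality \cite[Theorem 4.1]{Pinelis} in the
following form. There is an absolute constant $A$ such that, for $q\ge2$ and
independent centred $Y_j$ in a separable Hilbert space,
\[
\Big(\E\Big\|\sum_jY_j\Big\|^q\Big)^{1/q}\le
Aq\Big\{\Big(\sum_j\E\|Y_j\|^2\Big)^{1/2}+\Big(\sum_j\E\|Y_j\|^q\Big)^{1/q}\Big\}.
\]
Take $q=ps$, and let $Y_j\in\cH^{n+1}$ have the entry $\eps_j/n$ in positions $0$
and $j$ and zeros elsewhere. Then $\|\sum_jY_j\|^2=B^2+W^2$ and
$\|Y_j\|=\sqrt2\|\eps_j\|/n$. Hence $\|B\|_{L_{ps}}$ and $\|W\|_{L_{ps}}$ are both
at most $\sqrt2Aps(\rho+\mu_p^{1/s})$. By \eqref{bias1} and \eqref{K}, the bound
\eqref{bias2} holds with $A_{p,s}=(3Aps)^s7^m/\sqrt{m!}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-risk}]
We use the usual variance calculation for degenerate $U$-statistics. By symmetry,
\[
\frac{S_k}{k!}=\frac1{(n)_k}\sum_{j_1<\dots<j_k}
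f^{(k)}(\theta)[\eps_{j_1},\dots,\eps_{j_k}].
\]
Terms with different index sets, of equal or unequal sizes, are orthogonal in
$L_2$: integrate first over an $\eps_j$ that occurs in only one of the two. The
second moments of the terms of order $k$ add up to at most $n^kV_k/k!$, because
$n^kV_k$ is the corresponding sum over all ordered $k$-tuples, with independent
copies used for repeated indices. Thus the $S_k$ are orthogonal, and
\begin{equation}\label{var}
\E(S_k/k!)^2\le\frac{C_{k,n}^2V_k}{n^kk!}.
\end{equation}
Together with \eqref{expansion} and \eqref{bias2}, this proves \eqref{risk1} for
any $A_s\ge A_{2,s}$, since $A_{p,s}$ increases with $p$.

Given $\eta_2,\dots,\eta_k$, the map $f^{(k)}(\theta)[\,\cdot\,,\eta_2,\dots,\eta_k]$
is a linear functional of norm at most
$\Sn{f^{(k)}(\theta)}\prod_{i=2}^k\|\eta_i\|$. Integrating over $\eta_1$ first, we
get $V_k\le\Sn{f^{(k)}(\theta)}^2\sigma^2(\sigma^2r)^{k-1}$. For $2\le k\le m$,
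\[
\frac{\sigma^{2k}r^{k-1}}{n^k}=\frac{\rho^{2k}}r
\le\frac{\max\{\rho^4,\rho^{2s}\}}{r}\le\delta^2 .
\]
Under the first condition in \eqref{smooth}, the bound $C_{k,n}\le e^k$ now gives
\begin{equation}\label{higher}
\sum_{k=2}^m\frac{C_{k,n}^2V_k}{n^kk!}
\le C_0^2\delta^2\sum_{k=2}^m\frac{(e^2d)^k}{k!}\le e^{8d}C_0^2\delta^2 .
\end{equation}
Taking $d=1$ and using $C_{1,n}=1$ and $\rho^s\le\delta$, we obtain \eqref{risk2}
from \eqref{risk1}, with $A_s=A_{2,s}+e^4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-clt}]
Recall that $\E B^2=\E W^2=\rho^2$. By \eqref{var}, \eqref{higher} and Chebyshev's
inequality, with probability at least $1-3/M^2$,
\[
B\le M\rho,\qquad W\le M\rho,\qquad
\Big|\sum_{k=2}^m\frac{S_k}{k!}\Big|\le Me^{4d}C_0\delta .
\]
On this event, Proposition \ref{prop-rem}, \eqref{smooth} and $s\le m+1$ give
\[
|\Rem_m|\le\frac{7^m}{\sqrt{m!}}\,C_0d^{m/2}(M\rho)^s
\le MC_0\delta\Big\{\frac{(49dM^2)^m}{m!}\Big\}^{1/2}
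\le Me^{25dM^2}C_0\delta .
\]
In view of \eqref{expansion}, this proves \eqref{tail}. Since $d$ is fixed, it
follows that $\fhat-f(\theta)=S_1+O_{\PP}(C_0\delta)$. The variable
$S_1=n^{-1}\sum_jf^{(1)}(\theta)[\eps_j]$ is a sum of independent centred terms and
has variance $V_1/n$. The theorems of Lindeberg and Slutsky complete the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH}
J.~H. Bramble and S.~R. Hilbert (1970).
Estimation of linear functionals on Sobolev spaces with application to Fourier
transforms and spline interpolation. \emph{SIAM J. Numer. Anal.} \textbf{7},
112--124.

\bibitem{CK}
W.~Chang and A.~K. Kuchibhotla (2026).
Sharp debiasing for smooth functional estimation in Banach spaces.
arXiv:2604.01470.

\bibitem{GY}
P.~Gopalan and A.~Yehudayoff (2020).
Concentration for limited independence via inequalities for the elementary symmetric
polynomials. \emph{Theory Comput.} \textbf{16}(17), 1--29. The bound and proof
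described above are those of Theorem 2 in the preprint version, arXiv:1402.3543.

\bibitem{Halmos}
P.~R. Halmos (1946).
The theory of unbiased estimation. \emph{Ann. Math. Statist.} \textbf{17}, 34--43.

\bibitem{HNW}
Y.~Han and J.~Niles-Weed (2026).
Elementary symmetric polynomial inequalities for centered vectors and matrices.
arXiv:2607.23836.

\bibitem{Hoeffding}
W.~Hoeffding (1948).
A class of statistics with asymptotically normal distribution.
\emph{Ann. Math. Statist.} \textbf{19}, 293--325.

\bibitem{KL}
V.~Koltchinskii and M.~Li (2023).
Functional estimation in high-dimensional and infinite-dimensional models.
arXiv:2310.16129.

\bibitem{KZ}
V.~Koltchinskii and M.~Zhilova (2021).
Efficient estimation of smooth functionals in Gaussian shift models.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{57}, 351--386.

\bibitem{Pinelis}
I.~Pinelis (1994).
Optimum bounds for the distributions of martingales in Banach spaces.
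\emph{Ann. Probab.} \textbf{22}, 1679--1706.

\bibitem{Tao}
T.~Tao (2023).
A Maclaurin type inequality. arXiv:2310.05328.

\bibitem{ZLZ}
F.~Zhou, P.~Li and C.-H. Zhang (2021).
High-order statistical functional expansion and its application to some nonsmooth
problems. arXiv:2112.15591.

\end{thebibliography}
\end{document}
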